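\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The Bergman projection with subharmonic weights]
{The $L^p$ range of the Bergman projection for general subharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a $C^2$ subharmonic function on the disc, the plane or any simply connected domain, and let $P_\phi$ be the Bergman projection of $L^2(e^{-2\phi})$. With no symmetry or doubling hypothesis, we determine the exponents $1<p<\infty$ for which $P_\phi$ is bounded on $L^p(e^{-p\phi})$. They form either the set $\{2\}$ or an open interval, whose endpoints are read off from the norms of the reproducing kernels. The first case occurs exactly when the Riesz mass of concentric discs can stay arbitrarily close to a positive integer over arbitrarily many scales. As applications we identify dual spaces, and we show that every convex $\phi$ gives boundedness for all $1<p<\infty$, with a constant that depends only on $p$.
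\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a simply connected plane domain, the main examples being the unit disc $\D$ and $\C$ itself. We write $dm$ for area measure, $D(x,r)$ for open discs and $p'$ for the exponent conjugate to $p$. Throughout, $\phi\in C^2(\Omega)$ is subharmonic and $d\mu=\frac1{2\pi}\Delta\phi\,dm$ is its Riesz measure. When $\Omega=\C$ we assume that $\mu(\C)=\infty$, which only excludes finite dimensional spaces.

Let $L^p_\phi$ be the space with norm $\|f\|_{p,\phi}=\|fe^{-\phi}\|_{L^p(\Omega)}$ and $A^p_\phi$ its subspace of analytic functions. This is a weighted Bergman space if $\Omega=\D$ and a weighted Fock space if $\Omega=\C$. If $K_z$ are the reproducing kernels of $A^2_\phi$, the \emph{Bergman projection} and its maximal version are
$$P_\phi f(z)=\int_\Omega f\,\overline{K_z}\,e^{-2\phi}\,dm,\qquad P^+_\phi f(z)=\int_\Omega f\,|K_z|\,e^{-2\phi}\,dm.$$

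Dostani\'c \cite{Do} proved that for weights of exponential type $P_\phi$ is bounded on $L^p(e^{-2\phi})$ only for $p=2$, and he asked for the duals of the corresponding Bergman spaces. The radial weights on $\D$ with a bounded projection on that scale are now known \cite{PR,LW}. Constantin and Pel\'aez \cite{CP} showed that the scale $L^p_\phi$ behaves much better. For $\phi=\alpha/(1-|z|)$, and for two classes of Fock spaces, they proved that $P_\phi$ is bounded on every $L^p_\phi$ and that $(A^p_\phi)^\star\cong A^{p'}_\phi$. Results of this type are available when $\mu$ is doubling \cite{Ch,MO,CP}, for regular radial weights \cite{SY,CP}, and when $\Delta\phi$ is comparable to a slowly varying function \cite{AP,HLS}; see \cite{HWZ} for the ball. All of them give sufficient conditions, and all of them yield the full range of exponents. On the other hand, the examples of Forn{\ae}ss and Sibony \cite{FS} for the $\bar\partial$-equation indicate that some hypothesis is needed. For $\phi=0$ the range already depends on $\Omega$, through a condition on the Riemann map \cite{Be,He}. We know of no necessary and sufficient condition for general nonradial $\phi$, even on $\D$ or $\C$. This paper provides one.

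Let $\phi(w,r)$ be the mean of $\phi$ over the circle $\partial D(w,r)$. The evaluation at $w$ has norm at most $Cr^{-2/s'}e^{\phi(w,r)}$ on $A^{s'}_\phi$, so it is natural to consider the condition
\begin{equation}\tag{$K_s$}
\|K_w\|_{s,\phi}\le Cr^{-2/s'}e^{\phi(w,r)}\quad\text{whenever }\overline{D}(w,r)\subset\Omega .
\end{equation}
It always holds for $s=2$. Since $P_\phi$ is self-adjoint, it is enough to study $p>2$. The main result reads as follows.

\begin{theorem}\label{th:1}
For $2<p<\infty$ the following are equivalent:
\begin{enumerate}
\item[(i)] $P_\phi$ is bounded on $L^p_\phi$;
\item[(ii)] $P^+_\phi$ is bounded on $L^p_\phi$;
\item[(iii)] $(K_s)$ holds for some $s\in(p,\infty)$.
\end{enumerate}
Hence, if $p_0=\sup\{s:(K_s)\text{ holds}\}$, the exponents $p\in(1,\infty)$ for which $P_\phi$ is bounded on $L^p_\phi$ form the set $\{2\}$ if $p_0=2$, and the open interval $(p_0',p_0)$ otherwise.
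\end{theorem}

Which of the two cases occurs can be decided from $\Delta\phi$ alone. For $x\in\C$ put $\mu(x,r)=\mu(D(x,r))$ if $\overline D(x,r)\subset\Omega$, and $\mu(x,r)=\infty$ otherwise. Given $0<\beta<1$, we say that $\phi$ satisfies the \emph{nonresonance condition} $(N_\beta)$ if there is $R_0\ge2$ such that
\begin{equation}\tag{$N_\beta$}
N-\beta\le\mu(x,r)\le\mu(x,R_0r)\le N+\beta\quad\text{never holds with } N\in\{1,2,\dots\}.
\end{equation}

\begin{theorem}\label{th:2}
$P_\phi$ is bounded on $L^p_\phi$ for some $p\ne2$ if and only if $(N_\beta)$ holds for some $\beta>0$. If it is bounded on $L^p_\phi$, where $1<p<\infty$ and $p\neq2$, then $(N_\beta)$ holds for some $\beta>|1-2/p|$.
\end{theorem}

For instance, the smooth function
$$\phi(z)=|z|^2+\tfrac12\sum_{j\ge1}\log\big(4^{-j}(|z-2^j|^2+j^{-2})\big)$$
has $\Delta\phi\ge4$ on $\C$, but $\mu(2^j,r)\to1$ uniformly for $j^{-2/3}\le r\le j^{-1/3}$. So $P_\phi$ is bounded on $L^p_\phi$ only for $p=2$. The phenomenon found by Dostani\'c thus reappears on this scale, for a reason unrelated to the decay of the weight.

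We give two applications. The first concerns the duality problem.

\begin{corollary}\label{co:dual}
Assume that $\Omega$ is convex and $p_0'<p<p_0$. Then $P_\phi$ is a projection of $L^p_\phi$ onto $A^p_\phi$, and the dual of $A^p_\phi$ is $A^{p'}_\phi$ under the pairing $\int_\Omega f\bar g\,e^{-2\phi}dm$.
\end{corollary}

\begin{corollary}\label{co:convex}
If $\phi$ is any convex function on a convex domain, then $P^+_\phi$ is bounded on $L^p_\phi$ for all $1<p<\infty$, and its norm is at most a constant depending only on $p$.
\end{corollary}

The proofs study the potential of $f-P_\phi f$, which solves a Schr\"odinger equation with magnetic field $\Delta\phi$. This point of view, and the subharmonicity of the modulus of the potential, go back to \cite{FS,Bern,Ch}. The inequality \eqref{AB} on circles is the one of Laptev and Weidl \cite{LaW}, and the role of local $L^p$ estimates for solutions is analogous to Shen's work on Riesz transforms \cite{Sh}. The necessity of $(N_\beta)$ comes from a degree argument: an integer mass forces a potential to have a zero, and this conflicts with a Schwarz lemma. For the sufficiency we prove a contraction between scales, by passing to limits whose logarithm is subharmonic. We do not characterize the endpoints $p=1,\infty$.

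We write $\g_s=1-2/s$. Constants depend only on the exponents, on the parameter $\theta$ introduced below and on the constants in the hypotheses; $C_\delta$ may also depend on $\delta$. All hypotheses are invariant under translations and dilations, which we use freely.

\section{The projection and its potentials}
We replace $f$ by $F=fe^{-\phi}$, so the norms $\|\cdot\|_p$ and the product $\langle\cdot,\cdot\rangle$ are unweighted. Put
$$Tu=e^{-\phi}\bar\partial(e^\phi u),\qquad T^*u=-e^{\phi}\partial(e^{-\phi}u),\qquad k_w=K_we^{-\phi-\phi(w)}.$$
Then $P_\phi$ becomes the orthogonal projection $\Pi$ of $L^2(\Omega)$ onto $\ker T$, with $\Pi g(w)=\langle g,k_w\rangle$ and $|k_w(z)|=|k_z(w)|$.

\subsection{Energy}
Let $e(u)=|Tu|^2+|T^*u|^2+\frac12|u|^2\Delta\phi$ and $E(u,X)=\int_Xe(u)\,dm$. For $u\in C_c^\infty(\Omega)$, a computation gives
\begin{equation}\label{ids}
\bar\partial|u|^2=\bar u\,Tu-u\,\overline{T^*u},\qquad \tfrac14\Delta|u|^2=e(u)-2\re(\bar u\,TT^*u).
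\end{equation}
Therefore
\begin{equation}\label{energy}
|\nabla|u||^2\le2e(u),\qquad E(u,\Omega)=2\|T^*u\|_2^2 .
\end{equation}
Let $\kappa(x,t)=\dist(\mu(x,t),\Z)$ if $\mu(x,t)<\infty$, and $\kappa(x,t)=\frac12$ otherwise. Then
\begin{equation}\label{AB}
\frac{\kappa(x,t)^2}{2t^2}\int_{|z-x|=t}|u|^2\,ds\le\int_{|z-x|=t}e(u)\,ds .
\end{equation}
Indeed, in polar coordinates $|\partial_\vartheta u-it\,u\,\partial_r\phi|\le t(|Tu|+|T^*u|)$, and $t\,\partial_r\phi$ has mean $\mu(x,t)$, so the first case follows from Fourier series. In the second case the circle leaves $\Omega$, by simple connectivity, and Wirtinger's inequality applies to $|u|$.

Let $\W$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|T^*u\|_2$, with functions extended by zero. Since $\kappa(x,\cdot)$ is positive on some interval, \eqref{energy}, \eqref{AB} and Poincar\'e's inequality show that $\W\subset L^2_{loc}(\C)\cap W^{1,2}_{loc}(\Omega)$. In particular $\W$ is stable under multiplication by compactly supported Lipschitz functions. As $T^*\W=(\ker T)^\perp$, each $g\in L^2(\Omega)$ has a unique \emph{potential} $Sg\in\W$ with
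$$g=\Pi g+T^*Sg,\qquad E(Sg,\Omega)\le2\|g\|_2^2.$$

We call $u\in\W$ \emph{$\phi$-harmonic} in an open set $O\subset\C$ if $TT^*u=0$ in $O\cap\Omega$. For example, $Sg$ is $\phi$-harmonic off the support of $g$. Such a function is $C^2$ in $O\cap\Omega$, and $\langle T^*u,T^*(\xi v)\rangle=0$ for $v\in\W$ and real Lipschitz $\xi$ with compact support in $O$. Testing \eqref{ids} against $\xi$ and passing to the limit in $\W$ gives $\Delta|u|^2=4e(u)$ in $O$. So $|u|^2$ is subharmonic in $O$. Expanding $\langle T^*u,T^*(\xi^2u)\rangle=0$ gives the Caccioppoli identity
\begin{equation}\label{cacc}
E(\xi u,\Omega)=\tfrac12\int|\nabla\xi|^2|u|^2\,dm .
\end{equation}
If $O\supset\{|z-x|\ge r\}$, the maximum of $|u|$ on this set is attained on $|z-x|=r$. To see this, note that $\nabla|u|\in L^2$, so the means of $|u|^2$ over circles of radius $t$ are $o(\log t)$. They are convex in $\log t$, hence bounded, and so $u$ is bounded near infinity.

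We also need a change of weight. Suppose that $\chi\in C^1(\Omega\setminus\{x\})$, that $\tilde\phi=\phi+\chi$ is subharmonic there, that $u\in C^1_c(\Omega)$, and that $\tilde u=e^\chi u$ tends to $0$ at $x$. The operators of $\tilde\phi$ satisfy $\tilde T^*\tilde u=e^\chi T^*u$. Cutting off near $x$ and integrating by parts,
\begin{equation}\label{carl}
\int\big(|\tilde T\tilde u|^2+|\tilde T^*\tilde u|^2\big)\,dm\le2\|e^\chi T^*u\|_2^2 .
\end{equation}
This integrand can replace $e(u)$ in the inequalities of \eqref{energy} and \eqref{AB} for $\tilde u$, with $\mu(x,t)$ replaced by the mean of $t\,\partial_r\tilde\phi$.

\subsection{Local estimates}
Let $\overline D(w,r)\subset\Omega$, and let $H$ be analytic in this disc with $\re H=\phi$ on its boundary. Define $g_{w,r}=(\pi r^2)^{-1}e^{\phi-\phi(w)}\,\overline{e^{H(w)-H}}$ on the disc, and zero outside. Since $\phi\le\re H$,
\begin{equation}\label{bump}
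|g_{w,r}|\le r^{-2}e^{\phi(w,r)-\phi(w)},\qquad\langle F,g_{w,r}\rangle=F(w)\ \text{ if $TF=0$ on $D(w,r)$}.
\end{equation}
Thus $k_w=\Pi g_{w,r}$, and \emph{the boundedness of $\Pi$ on $L^s$ implies $(K_s)$}.

Fix $\theta\in(0,1)$ and let $\rho(x)=\sup\{r:\mu(x,r)\le\theta\}$. This function is $1$-Lipschitz, positive on $\Omega$ and zero elsewhere, and $\mu(x,r)\ge\theta$ for $r\ge\rho(x)$. For $w\in\Omega$ put
$$g_w=g_{w,\rho(w)/16},\qquad u_w=Sg_w,\qquad \om(w)=e^{\phi(w,\rho(w)/16)-\phi(w)}.$$
Then $T^*u_w=g_w-k_w$ and $\|k_w\|_2\le\|g_w\|_2\le C\om(w)/\rho(w)$.

Cover $\Omega$ by discs $Q=D(x_Q,\rho_Q/4)$, $\rho_Q=\rho(x_Q)$, such that the discs $\widehat Q=D(x_Q,7\rho_Q/8)$ have bounded overlap. For $w\in Q$, Jensen's formula gives $\log\om(w)\le\int_{D(x_Q,\rho_Q)}\log\frac{2\rho_Q}{|w-\zeta|}\,d\mu(\zeta)$, and this disc has mass at most $\theta$. By Jensen's inequality $\int_Q\om^s\le C\rho_Q^2$ if $s\theta<2$. Summing over $Q$ and using \eqref{bump}, we obtain for $2\le q\le s<2/\theta$
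\begin{equation}\label{local}
\int_{D(x,r)\cap\Omega}\om^s\le Cr^2\ \text{ if }\rho(x)\le 9r,\qquad
\|F\|_s\le C\|F\rho^{2/s-2/q}\|_q\ \text{ if }TF=0 .
\end{equation}
Condition $(K_s)$ contains the estimate
\begin{equation}\tag{$K'_s$}
\|k_w\|_s\le C\om(w)\rho(w)^{-2/s'},\quad w\in\Omega .
\end{equation}

\subsection{Proof of the theorems}
They rest on the following three results, which are proved in the next three sections.

\begin{proposition}\label{pr:nec}
If $(K_p)$ holds for some $2<p<\infty$, then $(N_\beta)$ holds for every $\beta<\g_p$.
\end{proposition}

\begin{proposition}\label{pr:suf}
Assume $(N_\beta)$.
\begin{enumerate}
\item[(i)] $(K'_p)$ holds for all $p>2$ close enough to $2$.
\item[(ii)] If $(K'_p)$ holds and $p\theta<2$, then $P^+_\phi$ is bounded on $L^s_\phi$ whenever $2<s<p$ and $\g_s<\beta$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{pr:open}
If $\Pi$ is bounded on $L^p$, $2<p<\infty$, then $(N_\beta)$ holds for some $\beta\in(\g_p,1)$. For $\theta\in(1-\beta,2/p)$, $(K'_s)$ holds for some $s\in(p,2/\theta)$.
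\end{proposition}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
Assume (iii). Proposition \ref{pr:nec} gives $(N_\beta)$ with $\beta>\g_p$, and Proposition \ref{pr:suf}(ii) with $\theta=1/s$ gives (ii). Clearly (ii) implies (i). If (i) holds, Propositions \ref{pr:open} and \ref{pr:suf}(ii) show that $\Pi$ is bounded on some $L^s$ with $s>p$, which gives (iii). In Theorem \ref{th:2}, sufficiency is Proposition \ref{pr:suf} with $\theta=1/2$. The rest follows from Proposition \ref{pr:open}, duality and interpolation.
\end{proof}

\section{$L^p$-unboundedness}
In this section $2<p<\infty$ and $\g=\g_p$. Let $\xi_t(z)=\xi(|z|/t)$, where $\xi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We start with the Schwarz lemma.

\begin{lemma}\label{le:schwarz}
Let $u$ be $\phi$-harmonic in $D(x,1)\subset\Omega$, with $u(x)=0$, $|u|\le1$ and $\|T^*u\|_{L^p(D(x,1))}\le1$. If $\beta<\g$, then $|u(z)|\le C|z-x|^\beta$.
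\end{lemma}
\begin{proof}
Let $x=0$ and $\beta<\beta'<\g$. Apply \eqref{carl} to $\xi_{1/3}u$ with $\chi=-\beta'\log|z|$. The right side is bounded, by H\"older's inequality. So $|z|^{-\beta'}\xi_{1/3}|u|$ has bounded Dirichlet integral, and its $L^2$ mean over $|z|=t$ is at most $C\sqrt{\log(1/t)}$. The subharmonicity of $|u|^2$ finishes the proof.
\end{proof}

\subsection{Test functions}\label{ss:test}
Let $A=\{t_0\le|z|\le t_1\}$ with $t_0\le1\le t_1$, and let $N\ge1$ be an integer with $|\mu(0,t)-N|\le1$ on $[t_0,t_1]$. The function
$$V(z)=(\mu(0,t_0)-N)\log|z|+\int_A\log|z-\zeta|\,d\mu(\zeta)+\text{const}$$
is such that $V-\phi$ is harmonic inside $A$, with period $-2\pi N$. So $V-\phi=\log|H|$, where $H$ is analytic and zero-free. The function $\Theta=e^\phi\overline H$ satisfies $|\Theta|=e^V$ and $T^*\Theta=0$, and it has winding number $N$. Let $\log W(t)$ be the mean of $V$ over $|z|=t$, and choose the constant so that $W(1)=1$. Then
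$$tW'(t)/W(t)=\mu(0,t)-N,\qquad|\Theta(z)|\le4W(|z|).$$
Moreover, each $[t,2t]\subset(t_0,t_1)$ contains a radius $\tau$ such that $|\Theta|\ge cW(\tau)$ on $|z|=\tau$. Indeed, on that circle $V-\log W(\tau)\ge\int_A\log\frac{|\tau-|\zeta||}{\max(\tau,|\zeta|)}\,d\mu(\zeta)$, and the average of this over $\tau\in[t,2t]$ is bounded below. We call these circles \emph{good}.

For $t_0<t<t_1/2$ put $h_t=\Theta\,\partial\xi_t$ and $v_t=Sh_t$. Since $h_t-h_{t'}=T^*((\xi_{t'}-\xi_t)\Theta)$, the function $G=\Pi h_t$ does not depend on $t$, and
\begin{equation}\label{test}
\begin{gathered}
T^*v_t=h_t-G,\qquad v_t-v_{t'}=(\xi_{t'}-\xi_t)\Theta,\\
\|G\|_2^2=\langle G,h_t\rangle,\qquad\|h_s\|_q\le CW(s)s^{2/q-1}.
\end{gathered}
\end{equation}
If $(K_p)$ holds and $2t_0<t<t_1/3$, then
\begin{equation}\label{Gp}
\|G\|_p\le\int|h_t(w)|\,\|k_w\|_p\,dm(w)\le CW(t)t^{-\g}.
\end{equation}
Here we used $(K_p)$ with $r=t/2$, and the fact that $|\Theta(w)|e^{\phi(w,r)-\phi(w)}$ is the exponential of the mean of $V$ over $\partial D(w,r)$.

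\begin{proof}[Proof of Proposition \ref{pr:nec}]
Let $\beta_1\ge0$, $\beta_2>0$ and $\beta_1+\beta_2<\g$. It suffices to bound $R/r$ when
$$N-\beta_1\le\mu(0,r)\le\mu(0,R)\le N+\beta_2,$$
because $[N-\beta,N+\beta]$ is covered by two such intervals. Let $t_1\ge R/2$ be the largest radius with $\mu(0,t_1)\le N+\beta_2$ and $D(0,2t_1)\subset\Omega$. Rescale so that $t_1=1$, and let $t_0$ be the rescaled value of $r$. We suppose that $t_0$ can be arbitrarily small and seek a contradiction. Note that $t^{\beta_2}\le W(t)\le t^{-\beta_1}$.

\textbf{Step 1.} Put $\tau=2t_0$. By \eqref{Gp} with $t=1/4$ and by \eqref{test},
$$\|G\|_p\le C,\qquad\|G\|_2^2\le C\|h_\tau\|_{p'}\le C\tau^{\g-\beta_1}.$$
So $\|G\|_s\to0$ as $t_0\to0$, for every $2\le s<p$.

\textbf{Step 2.} We show that $v_\tau$ is small. Let $\nu=\mu|_A+\nu_1$, where $\nu_1$ has mass $N+\beta_2-\mu(0,1)$. If this mass is positive, then $\dist(0,\C\setminus\Omega)=2$, and we let $\nu_1$ be a multiple of the equilibrium measure of the nonpolar set $\overline D(0,3)\setminus\Omega$. Put
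$$\chi(z)=\int\log\frac{|z|}{|z-\zeta|}\,d\nu(\zeta).$$
Then $\phi+\chi$ is $C^1$ and subharmonic in $\Omega\setminus\{0\}$, and the mean of $t\,\partial_r(\phi+\chi)$ equals $N+\beta_2$ for $t_0<t<1$. Also $e^\chi|\Theta|\asymp|z|^{\beta_2}$ on $A$, so $\|e^\chi h_\tau\|_2\to0$.

The mass of $\nu$ is at most $\beta_1+\beta_2<\g$. By Jensen's inequality, $e^\chi$ has bounded norm in $L^q(D(0,6))$ for some $q>2/\g$, and $e^\chi\le2$ outside that disc. Hence $\|e^\chi G\|_2\to0$ by Step 1. Each $\chi$ is bounded above, so \eqref{carl} extends to $\W$. Together with \eqref{AB} it gives
$$\int_Ae^{2\chi}|v_\tau|^2|z|^{-2}\,dm\le C\|e^\chi(h_\tau-G)\|_2^2\to0 .$$
On $A$ we have $e^{-\chi}\le C|z|^{-\beta_1-\beta_2}$, and $|v_\tau|^2$ is subharmonic for $|z|>2\tau$. So for each fixed $t>0$ the maximum of $|v_\tau|$ on $\{t\le|z|\le1/2\}$ tends to $0$.

\textbf{Step 3.} The function $u=v_{1/4}$ is $\phi$-harmonic in $D(0,1/4)$, where $T^*u=-G$, and $u=v_\tau-\Theta$ for $2\tau\le|z|\le1/4$. By the maximum principle $|u|\le C$ on $D(0,1/8)$. Fix a small $t$ and a good circle with radius in $[t,2t]$. For small $t_0$, on this circle $|u|\ge ct^{\beta_2}$ and $u$ has winding number $N\ge1$. So $u$ has a zero $x$ with $|x|<2t$. Lemma \ref{le:schwarz}, applied in $D(x,1/16)$ with $\beta_2<\beta<\g$, gives $ct^{\beta_2}\le Ct^\beta$. The constants do not depend on $t$, so this is false if $t$ was chosen small enough.
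\end{proof}

\section{Integral estimates of the reproducing kernel}
In this section we assume $(N_\beta)$.

\subsection{Decay of $\phi$-harmonic functions}
\begin{lemma}\label{le:poin}
There is $M$ such that $\int_{D(x,r)}|u|^2\le Cr^2E(u,D(x,Mr))$ for all $u\in\W$, $x\in\C$ and $r\ge\rho(x)$.
\end{lemma}
\begin{proof}
We may assume that $u\in C_c^\infty(\Omega)$ and $\beta<\theta_0=\min(\theta,\frac12)$. Let $M=10R_0$. Call $D=D(x,r)$ \emph{heavy} if $\mu(x,r)\ge\theta_0$. Let $\alpha(D)$ be the mean of $|u|$ over $D$, and $E(D)=E(u,D(x,Mr))$. By \eqref{energy} and Poincar\'e's inequality, the mean of $|u|$ over a subset of $D(x,Mr)$ of comparable area differs from $\alpha(D)$ by at most $CE(D)^{1/2}$. It is enough to prove that $\alpha(D)\le CE(D)^{1/2}$ for heavy discs.

Let $D=D(0,1)$ be heavy. By \eqref{AB} we are done if $\kappa$ is bounded below on an annulus in $D(0,M)$ whose radii and width are bounded below. This is the case if $\mu(0,5R_0)=\infty$. It is also the case if $\mu(0,4R_0)-\mu(0,4)\le\beta/2$, since then $(N_\beta)$ gives $\kappa(0,t)\ge\beta/2$ on $[4,4R_0]$.

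Otherwise $D$ and $\{4\le|z|\le4R_0\}$ both have mass at least $\beta/2$. With $\delta=1/(4M)$, they contain points $y_1$ and $y_2$, respectively, with $\mu(y_i,\delta)\ge c$. If $\mu(y_i,2\delta)\le\frac12$ for some $i$, then $\kappa(y_i,t)\ge c$ on $[\delta,2\delta]$, and we are done again. If not, both discs $D(y_i,2\delta)$ are heavy, and their $M$-fold dilates are disjoint subsets of $D(0,M)$. So one of them, $D'$, satisfies
$$E(D')\le E(D)/2,\qquad \alpha(D)\le\alpha(D')+CE(D)^{1/2}.$$
We iterate. If the process never stops, the discs shrink to a point. It lies outside $\Omega$ because $\mu$ has no atoms, and so $\alpha$ eventually vanishes. In all cases $\alpha(D)\le C\sum_j2^{-j/2}E(D)^{1/2}$.
\end{proof}

\begin{lemma}\label{le:decay}
There is $a>0$ with the following property. If $u$ is $\phi$-harmonic and $|u|\le1$ in $D(x,2r)$, and $t\le r$, then
$$E\big(u,D(x,r)\cap\{\rho\le t\}\big)\le C(t/r)^{2a},\qquad\sup_{D(x,t)}|u|\le C(t/r)^a\ \text{ if }t\ge\rho(x).$$
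\end{lemma}
\begin{proof}
Let $d=\max(\rho,\dist(\cdot,D(x,r)))$ and $X_t=\{d\le t\}$. Lemma \ref{le:poin}, applied on a $t$-net of $X_t$, gives $\int_{X_t}|u|^2\le Ct^2E(u,X_{2Mt})$. In \eqref{cacc} take $\xi$ equal to $1$ on $X_t$, equal to $0$ off $X_{2^Jt}$, and affine in $\log d$ in between. If $2^{J+1}Mt\le r/2$, then
$$E(u,X_t)\le\frac C{J^2}\sum_{j=1}^J(2^jt)^{-2}\int_{X_{2^jt}}|u|^2\le\frac CJE(u,X_{2^{J+1}Mt}).$$
Fix $J\ge2C$ and iterate. As $E(u,X_{r/2})\le C$, we get $E(u,X_t)\le C(t/r)^{2a}$ for $t\le r/2$, and the first estimate follows. For the second we may take $t\le r/(6M)$, and then $\sup_{D(x,t)}|u|^2\le CE(u,D(x,2Mt))\le CE(u,X_{3Mt})$.
\end{proof}

For $r\ge\rho(w)/8$ define $\Gamma(w,r)=\sup_{|z-w|\ge r}|u_w(z)|$. Lemma \ref{le:poin} on $D(w,\rho(w))$, subharmonicity and the maximum principle give
\begin{equation}\label{Gamma}
\Gamma(w,r)\le C\om(w)/\rho(w).
\end{equation}
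Since $|k_w|^2\le e(u_w)$ off the support of $g_w$, Lemma \ref{le:decay} gives
\begin{equation}\label{ring}
\int_{r\le|z-w|<2r}|k_w|^2(r/\rho)^a\,dm\le C\,\Gamma(w,r/2)^2,\qquad r\ge\rho(w)/4 .
\end{equation}
Summing over dyadic $r$, we obtain
\begin{equation}\label{gain}
\|k_w(\rho(w)/\rho)^{\ep}\|_2\le C\om(w)/\rho(w),\qquad 0\le\ep\le a/2 .
\end{equation}

\subsection{Limits of $\phi$-harmonic functions}
\begin{lemma}\label{le:lim}
Let $(\Omega_j,\phi_j)$ satisfy $(N_\beta)$ with the same $R_0$, and let $\rho_j(0)$ be bounded. Let $O$ be a domain. Assume that on each $O'\Subset O$ the functions $u_j$ are, for large $j$, $\phi_j$-harmonic and uniformly bounded, and that $\|T^*u_j\|_{L^2(O'\cap\{\rho_j>\eta\})}\to0$ for every $\eta>0$.

Then along a subsequence $\rho_j\to\rho_\infty$ locally uniformly and $|u_j|^2\to U^2$ in $L^1_{loc}(O)$, where $U^2$ is subharmonic and $\limsup\max_X|u_j|\le\max_XU$ for compact $X\subset O$. If $U\not\equiv0$, then $\log U$ is subharmonic. Let $\lambda$ be its Riesz measure, and let $\sigma(x,t)$ be the derivative with respect to $\log t$ of its mean over $|z-x|=t$.
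\begin{enumerate}
\item[(a)] A compact set $X\subset O$ with $\lambda(X)<a$ lies in $\Omega_j$ for large $j$, and $\limsup\mu_j(X)\le\lambda(X)$. In particular $\lambda(\overline D(x,t))\ge\min(a,\theta)$ if $\overline D(x,t)\subset O$ and $t>\rho_\infty(x)$.
\item[(b)] For $\beta'<\beta$ there is $L$, independent of the sequence, such that if $t\ge\rho_\infty(x)$ and $\{t\le|z-x|\le Lt\}\subset O$, then $\sigma(x,\cdot)$ does not stay in $[-\beta',0]$ on $[t,Lt]$. If $\theta>1-\beta$, it does not stay in $[-\beta',\beta']$ either.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertions are the compactness theorem and Hartogs' lemma for subharmonic functions \cite[Section 3.2]{Ho}. Let $\Sigma=O\cap\{\rho_\infty=0\}$. On $O\setminus\Sigma$ the measures $\mu_j$ are locally bounded, so we may assume that they converge weakly to $\mu_\infty$.

Let $A\Subset O\setminus\Sigma$ be a disc or an annulus with centre $x$, such that $\mu_j(A)\le\theta$. On $A$ write
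$$\phi_j=V_j+\alpha_j\log|z-x|+\log|H_j|,$$
where $V_j$ is the logarithmic potential of $\mu_j|_A$ and $H_j$ is analytic and zero-free. Here $\alpha_j=0$ for a disc. For an annulus, $\alpha_j$ is the fractional part of the mass of its hole, which lies in $\Omega_j$. The functions $e^{-V_j}$ are bounded in $L^2(A)$, because $\theta<1$. Hence $y_j=e^{-\phi_j}\overline{H_j}\,u_j$ is bounded in $L^2(A)$ and $\partial y_j\to0$ in $L^1(A)$. After subtracting a Cauchy transform, we see that a subsequence converges almost everywhere to an antianalytic function $\bar h$. Thus, with $V=\lim V_j$ and $\alpha=\lim\alpha_j$,
\begin{equation}\label{logU}
\log U=V+\alpha\log|z-x|+\log|h|\quad\text{in }A .
\end{equation}
Near a point $x\in\Sigma$, Lemma \ref{le:decay} gives $U(z)\le C|z-x|^a$. So $\log U$ is upper semicontinuous and has the local submean property at every point of $O$. If $U\not\equiv0$, then $\log U$ is subharmonic, $\lambda\ge\mu_\infty$ off $\Sigma$, and $\lambda(\{x\})\ge a$ for $x\in\Sigma$. This proves (a).

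To prove (b), fix $0<\ep<\min(a,\theta,\beta-\beta')$. Suppose that $|\sigma|\le\beta'$ on $[t,Lt]$. The open annulus then has $\lambda$-mass at most $2$. If $L$ is large, it contains a closed concentric annulus $A$ of ratio $R_0$ with $\lambda(A)<\ep$. By (a), formula \eqref{logU} applies inside $A$, and $h$ has no zeros there. Let $\sigma_0$ be a value of $\sigma$ inside $A$. Comparing the slopes in \eqref{logU}, we find integers $N_j$ such that, for infinitely many $j$,
$$\theta\le\mu_j(x,\tau),\qquad|\mu_j(x,\tau)-N_j-\sigma_0|\le\ep\quad\text{for all radii $\tau$ of $A$}.$$
If $N_j\ge1$ this contradicts $(N_\beta)$, and $N_j\ge1$ is forced when $\sigma_0\le0$. If $N_j\le0$ and $\theta>1-\beta$, then $1-\beta\le\mu_j(x,\tau)\le\beta$, which contradicts $(N_\beta)$ with $N=1$.
\end{proof}

The next lemma says that $u$ is controlled by $T^*u$, up to an error that decreases both with the ratio of the scales and with the number of places where $\rho$ is small.

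\begin{lemma}\label{le:step}
Let $\beta'<\beta$. There are $C,c>0$, and for each small $\delta>0$ a number $\eta>0$, with the following property. Let $x_1,\dots,x_n\in D(x,r)$, $n\ge1$, be $\delta r$-separated points with $\rho(x_i)\le\delta r$, and put $Y=D(x,r/\eta)\cap\{\rho>\eta r\}$. Then
$$\sup_X|u|\le Ce^{-cn}\delta^{\beta'}\sup_O|u|+\eta^{-1}\|T^*u\|_{L^2(O\cap Y)}$$
for every $u$ that is $\phi$-harmonic in $O$, in each of these two cases:
\begin{enumerate}
\item[(i)] $O=\{|z-w|>\delta r\}$ and $X=\{|z-w|\ge r\}$, where $w\in D(x,r)$ and $\rho(w)\le\delta r$;
\item[(ii)] $\theta>1-\beta$, $O=D(x,2r)$ and $X=\bigcup_iD(x_i,8\delta r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize $\sup_O|u|=1$. We may assume that the last norm is at most $\eta$. Fix $\delta$. If no $\eta$ works, we obtain after rescaling a sequence as in Lemma \ref{le:lim}, with $n\le9\delta^{-2}$ fixed and with convergent points $x_i$. In case (i) the supremum is attained on $|z-w|=r$. So in both cases it suffices to show that $U\le Ce^{-cn}\delta^{\beta'}$ on $\overline X$, with $C$ and $c$ independent of $\delta$. We may suppose that $U\not\equiv0$. Since $U\le1$, the function $-\log U$ dominates the Green potential of $\lambda$.

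(i) Take $w=0$ and $\delta r=1$. The slope $\sigma(0,t)$ is nondecreasing and nonpositive, so its limit at infinity is at most $-\beta'$ by (b). Thus $\log U$ has a mass at least $\beta'$ at infinity. By (a), applied to the discs $\overline D(x_i,2)$ with $|x_i|\ge4$, we have $\lambda(\{|\zeta|\ge2\})\ge cn-C$. The Green function of $O$ is at least $\log\frac54$ when both variables have modulus at least $2$. Hence $-\log U(z)\ge\beta'\log|z|+cn-C$ for $|z|\ge2$.

(ii) Take $x=0$ and $r=1$. Now $\sigma(x_i,t)$ is the $\lambda$-mass of a disc, so (b) gives $\lambda(\overline D(x_i,L\delta))\ge\beta'$. By (a), $\lambda(\overline D(0,3/2))\ge cn$. For $z\in\overline D(x_i,8\delta)$, the Green function of $O$ with pole $z$ is at least $\log(1/\delta)-C$ on the first disc and at least $c$ on the second. Hence $-\log U(z)\ge\beta'\log(1/\delta)+cn-C$.
\end{proof}

\subsection{The contraction between scales}
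\begin{lemma}\label{le:contr}
Let $2<s<2/\theta$, $\ep\ge0$ and $\g_s+\ep<\beta$. If
\begin{equation}\label{hyp}
\|k_w(\rho(w)/\rho)^\ep\|_s\le C\om(w)\rho(w)^{-2/s'},\quad w\in\Omega,
\end{equation}
then for all $x\in\C$ and $r>0$
\begin{equation}\label{main}
\big\|\Gamma(\cdot,r)(r/\rho)^\ep\big\|_{L^s(D(x,r)\cap\{0<\rho\le8r\})}\le Cr^{-\g_s}.
\end{equation}
\end{lemma}
\begin{proof}
Fix a compact set $X_0\subset\Omega$. Let $\mathcal N(r)$ be the supremum over $x$ of $r^{\g_s}$ times the left side of \eqref{main}, with the integral restricted to $X_0$. Then $\mathcal N(r)=0$ for small $r$. Choose $\g_s+\ep<\beta'<\beta$ and a small $\delta$.

By \eqref{Gamma} and \eqref{local}, the points with $\rho>\delta r$ contribute at most $C_\delta$ to $\mathcal N(r)$. Let $x_1,\dots,x_n$ be a maximal $\delta r$-separated subset of $D(x,r)\cap\{\rho\le\delta r\}$. For $w\in\Omega$ in this set, Lemma \ref{le:step}(i) applied to $u_w$ gives
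$$\Gamma(w,r)\le Ce^{-cn}\delta^{\beta'}\Gamma(w,\delta r)+C_\delta\|k_w\|_{L^2(Y)} .$$
The first term is estimated by $\mathcal N(\delta r)$ on each of the $n$ discs $D(x_i,\delta r)$, which cover the set. For the second we use the symmetry of $|k|$, Minkowski's inequality, \eqref{hyp} and \eqref{local}. Since $\eta r<\rho\le3r/\eta$ on $Y$,
$$\Big(\int\|k_w\|_{L^2(Y)}^s\Big(\frac r{\rho(w)}\Big)^{\ep s}dm(w)\Big)^{1/s}
\le\Big(\int_Y\|k_z(r/\rho)^\ep\|_s^2\,dm(z)\Big)^{1/2}\le C_\delta r^{-\g_s}.$$
Altogether,
$$\mathcal N(r)\le C_\delta+C\sup_n\big(n^{1/s}e^{-cn}\big)\,\delta^{\beta'-\g_s-\ep}\,\mathcal N(\delta r)\le C_\delta+\tfrac12\mathcal N(\delta r)$$
if $\delta$ is small. So $\mathcal N\le2C_\delta$, independently of $X_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:suf}]
Part (i) follows from \eqref{local} with $q=2$ and \eqref{gain}, as soon as $\g_p\le a/2$ and $p\theta<2$.

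For (ii), H\"older's inequality between $(K'_p)$ and \eqref{gain} gives \eqref{hyp} for all small $\ep>0$. So \eqref{main} holds with some $\ep>0$. Let $0\le g\in L^s$. For dyadic $r\ge\rho(w)/4$ put $I_r(w)=\int_{r\le|z-w|<2r}|k_w|\,g\,dm$, and let $I_r(w)=0$ for smaller $r$. Then
$$\int|k_w|\,g\,dm\le\int_{D(w,\rho(w)/2)}|k_w|\,g\,dm+\sum_rI_r(w).$$
For $w\in Q$ the first term is at most $C\om(w)\rho_Q^{-2/s}\|g\|_{L^s(\widehat Q)}$, so its $L^s$ norm is at most $C\|g\|_s$.

Let $g^{(r)}=g\,(\rho/r)^{a/2}$ on $\{\rho\le6r\}$, and zero elsewhere. By \eqref{ring} and H\"older's inequality,
$$I_r(w)\le C\,\Gamma(w,r/2)\,r^{\g_s}\|g^{(r)}\|_{L^s(D(w,2r))}.$$
Covering the plane by discs of radius $r/2$ and using \eqref{main}, we get $\|I_r(r/\rho)^\ep\|_s\le C\|g^{(r)}\|_s$. Since $\ep>0$, H\"older's inequality in $r$ yields
$$\Big\|\sum_rI_r\Big\|_s^s\le C\sum_r\|I_r(r/\rho)^\ep\|_s^s\le C\sum_r\|g^{(r)}\|_s^s\le C\|g\|_s^s .\qedhere$$
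\end{proof}

\section{The range is open}
Here we prove Proposition \ref{pr:open}. Assume that $\Pi$ is bounded on $L^p$ and write $\g=\g_p$. Then $(K_p)$ holds, and so does $(N_\beta)$ for every $\beta<\g$.

\begin{lemma}\label{le:margin}
$(N_\beta)$ holds for some $\beta>\g$.
\end{lemma}
\begin{proof}
Take $\theta=1/p<1-\g$. Suppose that the lemma fails. The radii at which the mass is within a given $\beta<\g$ of a positive integer form an interval of bounded ratio. Hence there are annuli $r\le|z-x|\le R$ with $R/r\to\infty$, and integers $N\ge1$, such that $\mu(x,t)-N$ tends uniformly on $[r,R]$ either to $-\g$ or to $\g$. We omit the index of the sequence and use the functions of Section \ref{ss:test}. We also use that $G$ is the projection of any average of the $h_t$, and that $h_t,h_{4t},h_{16t},\dots$ have disjoint supports.

\textbf{Case 1: the limit is $-\g$.} Enlarge $R$ to $\sup\{t:\mu(x,t)\le N-\g/2\}$. Normalize $x=0$ and $R=2$, and take $t_0=r\to0$, $t_1=1$. Then $t^{-\g/2}\le W(t)\le t^{-\g-o(1)}$. By $(N_{\g/2})$,
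\begin{equation}\label{jump}
\mu(0,2R_0)\ge\mu(0,1)+\g .
\end{equation}
We have $\|G\|_p\le C$ by \eqref{Gp}. For fixed $J$, the average of $h_t$ over $t=4^{-1},\dots,4^{-J}$ has $L^{p'}$ norm at most $CJ^{-1/p}$ far out in the sequence. So $\|G\|_2\to0$.

The function $v_{1/4}$ has bounded energy. By Lemma \ref{le:poin} it is bounded in $L^2_{loc}$, and hence uniformly bounded on $D(0,1/8)$. Therefore $u=v_{2t_0}=v_{1/4}+(\xi_{1/4}-\xi_{2t_0})\Theta$ satisfies the hypotheses of Lemma \ref{le:lim} in $O=\C\setminus\{0\}$, and $|u-\Theta|\le C$ for $4t_0\le|z|\le1/8$. The limit satisfies $U\not\equiv0$ and $U\le C(1+|z|^{-\g})$, by the bounds on $W$ and the maximum principle. So $-\g\le\sigma(0,t)\le0$ for all $t$. Part (b) of the lemma, for all $\beta'<\g$, forces $\sigma\equiv-\g$. Thus $\lambda=0$, and part (a) contradicts \eqref{jump}.

\textbf{Case 2: the limit is $\g$.} Call a disc \emph{full} if its mass is at least $N+\g/2$, and let $M_1$ be a constant to be fixed below. Start from $D(x,r)$. Replace a full disc $D(y,t)$ by a full disc $D(y',t/2)$ with $|y'-y|\le M_1t$ as long as this is possible. All these discs lie in $D(x,3M_1r)$, where $\mu$ has bounded density, so the process stops. Normalize the last disc to be $D(0,1)$. Then
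$$\g/2\le\mu(0,t)-N\le\g+o(1)\quad\text{for }t_0=1\le t\le t_1,\text{ where }t_1\to\infty,$$
and so $t^{\g/2}\le W(t)\le t^{\g+o(1)}$. For fixed $J$, the average of $h_t$ over $t=4,\dots,4^J$ eventually has $L^p$ norm at most $CJ^{-1/p'}$. Since $\Pi$ is bounded, $\|G\|_p\to0$.

The function $v_2$ has bounded energy, so $|v_2|\le C$ for $|z|\ge5$, by Lemma \ref{le:poin} and the maximum principle. Let $u=v_{t_1/4}$. It is $\phi$-harmonic in $D(0,t_1/4)$ with $T^*u=-G$, and $u=v_2-\Theta$ for $4\le|z|\le t_1/4$. We fix $M_1$ so large that $|\Theta|\ge|v_2|+1$ on some good circle in $D(0,M_1)$; the constants involved do not depend on $M_1$. By the winding number, $u$ has a zero in $D(0,M_1)$, and we may assume that these zeros converge to a point $y$.

Lemma \ref{le:lim} in $O=\C$ gives $U\not\equiv0$ with $U\le C(1+|z|)^\g$, so $\lambda(\C)\le\g$. Lemma \ref{le:schwarz}, for all $\beta<\g$, gives $\lambda(\{y\})\ge\g$. Hence $\lambda$ vanishes off $y$. By $(N_{3\g/4})$ we have $\mu(0,R_0)\ge N+3\g/4$, and by part (a) the mass of $D(0,R_0)\setminus D(y,1/2)$ tends to zero. So $D(y,1/2)$ is eventually full, although the process had stopped. This is a contradiction.
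\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:open}]
Take $\beta\in(\g,1)$ from Lemma \ref{le:margin} and $\theta\in(1-\beta,2/p)$. By $(K'_p)$ and Lemma \ref{le:contr}, estimate \eqref{main} holds with $s=p$ and $\ep=0$.

\textbf{Step 1.} We claim that if $u$ is $\phi$-harmonic in $D(x,8r)$, then
\begin{equation}\label{RH}
\int_{D(x,r)\cap\{\rho\le r\}}|T^*u|^p\,dm\le Cr^{2-p}\sup_{D(x,8r)}|u|^p .
\end{equation}
Let $\xi$ be a cutoff equal to $1$ on $D(x,4r)$ and supported in $D(x,5r)$, and let $w\in\Omega$ be in the domain of integration. Since $T^*(\xi u)\perp k_w$ and $T^*u\perp T^*(\xi u_w)$,
$$T^*u(w)=\langle T^*(\xi u),g_w\rangle=\langle T^*(\xi u),T^*u_w\rangle=\langle T^*u,u_w\partial\xi\rangle-\langle u\,\partial\xi,T^*u_w\rangle .$$
By \eqref{cacc} for $u$ and for $u_w$, this is at most $C\,\Gamma(w,r)\sup_{D(x,8r)}|u|$ in modulus. So \eqref{RH} follows from \eqref{main}.

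\textbf{Step 2.} Fix $w\in\Omega$, normalize $\rho(w)=1$, and put $u=u_w/\om(w)$ and $F=k_w/\om(w)$. Then $E(u,\Omega)\le C$ and $\|F\|_p\le C$. For $t\le1/20$ define
$$I(t)=\int_{\{\rho\le t\}}|F|^p\,dm,\qquad b(t)=t^{2-p}\sup\sum_i\sup_{D(x_i,8t)}|u|^p,$$
the outer supremum being taken over finite $t$-separated families with $\rho(x_i)\le t$. On the discs $D(x_i,16t)$ the function $u$ is $\phi$-harmonic and $T^*u=-F$. So $b(t)\le Ct^{2-p}$ by Lemma \ref{le:poin} and subharmonicity, and $I(t)\le Cb(t)$ by \eqref{RH}.

Given a family admissible for $b(\delta t)$, take a maximal $t$-separated subfamily $\{y_l\}$, and assign each point to a disc $D(y_l,t)$ that contains it. Apply Lemma \ref{le:step}(ii) in each of these discs with $\g<\beta'<\beta$, raise to the power $p$ and sum. Since $ne^{-cnp}$ is bounded and $\rho\le3t$ on $D(y_l,2t)$, we get for $t\le1/60$
$$b(\delta t)\le C\delta^{(\beta'-\g)p}\,b(t)+C_\delta\big(I(3t)-I(\eta t)\big).$$
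Fix $\delta\le1/3$ so that the first coefficient is at most $\frac12$. Put $b_j=b(\delta^j/20)$ and $B_j=\sum_{i\ge j}b_i$. Summation gives, for $j\ge1$,
$$B_j\le2b_j+CI(3\delta^j/20)\le C(b_j+b_{j-1})=C(B_{j-1}-B_{j+1}).$$
Hence $B_0\le C$ and $B_{j+1}\le\frac C{C+1}B_{j-1}$. It follows that $I(t)\le Ct^{\ep_0}$ for some $\ep_0>0$. If $s>p$ is close enough to $p$, then \eqref{local} gives $\|F\|_s\le C\|F\rho^{2/s-2/p}\|_p\le C$. This is $(K'_s)$.
\end{proof}

\section{Dual spaces and convex weights}
\begin{lemma}\label{le:lip}
Assume that $\Omega$ is convex and that $(N_\beta)$ holds. If $u$ is $\phi$-harmonic and $|u|\le1$ in $D(z,r)$, then $|u(z)|\le C\dist(z,\C\setminus\Omega)/r$. If moreover $\phi$ is convex, then $|u(z)|\le C\rho(z)/r$.
\end{lemma}
\begin{proof}
Let $z=0\in\Omega$. By \eqref{ids} and \eqref{energy}, $\Delta|u|\ge|u|\Delta\phi$ where $u\ne0$. By Lemma \ref{le:decay}, $u$ tends to $0$ at $\partial\Omega$. For the first estimate, let $Y_0=\ell$ be an affine function with $|\nabla\ell|=1$, positive on $\Omega$, such that $\ell(0)=\dist(0,\C\setminus\Omega)$.

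For the second we may then assume that $\overline D(0,2\rho(0))\subset\Omega$. Let $\psi\ge0$ be $\phi$ minus its tangent plane at $0$. Its mean over $|z|=2\rho(0)$ is at least $\theta\log2$. So at some point of that circle the tangent plane of $\psi$ has the form $\Lambda\ell$, with $|\nabla\ell|=1$, $\Lambda\ge c/\rho(0)$ and $|\ell(0)|\le2\rho(0)$. Put $Y_0=(2+2\psi)/\Lambda-\ell$. Then $Y_0\ge2/\Lambda+|\ell|$, $\Delta Y_0=2\Delta\phi/\Lambda$ and $Y_0(0)\le C\rho(0)$.

In both cases we may assume that $|\ell(0)|\le r/10$. Let $y$ be the linear coordinate orthogonal to $\ell$, and let $Y=Y_0+(y^2-\ell^2)/r$. On $\Omega\cap\{|\ell|,|y|<r/2\}$ we have $Y\ge0$ and $\Delta Y\le Y\Delta\phi$, and $Y\ge r/4$ on the sides of the square. The maximum principle gives $|u(0)|\le4Y_0(0)/r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:dual}]
Let $2<p<p_0$. We know that $\Pi$ is bounded on $L^p$ and $L^{p'}$. By the Hahn--Banach theorem and self-adjointness, it only remains to show that $\Pi F=F$ when $TF=0$ and $F\in L^q$, for $q=p$ and $q=p'$. We have $F(w)-\Pi F(w)=\langle F,T^*u_w\rangle$, where $T^*u_w\in L^{q'}$.

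Now $\langle F,T^*(\xi u_w)\rangle=0$ for every Lipschitz $\xi$ with compact support in $\Omega$. By Lemma \ref{le:lip}, $u_w=O(\dist(\cdot,\partial\Omega))$ near bounded parts of $\partial\Omega$. So a cutoff near the boundary extends this identity to $\xi=\xi_r(\cdot-w)$. For large $r$ we obtain
$$|\langle F,\xi T^*u_w\rangle|=|\langle F,u_w\partial\xi\rangle|\le C\|F\|_q\,r^{\g_q}\,\Gamma(w,r).$$
If $q=p'$, the right side tends to $0$ by \eqref{Gamma}. If $q=p$, recall that \eqref{main} holds with some $s>p$. Hence $r^{\g_p}\Gamma(w,r)\to0$ along dyadic $r$ for almost every $w$. Thus $\Pi F=F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:convex}]
Suppose first that $\Omega$ is bounded and $\phi\in C^2(\Omega)$. The mean $\phi(x,r)$ is convex in $r$, so $\mu(x,r)/r$ is nondecreasing. Hence $(N_\beta)$ holds for every $\beta<1$, with $R_0=2/(1-\beta)$.

Let $p>2$ and $\theta=1/p$. If $|z-w|\ge\rho(w)/2$, then \eqref{bump}, \eqref{cacc}, Lemma \ref{le:lip} and \eqref{Gamma} give
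$$|k_w(z)|\le C\frac{\om(z)}{\rho(z)}\sup_{D(z,\rho(z)/8)}|u_w|\le C\frac{\om(z)\,\om(w)}{\rho(w)\,|z-w|}.$$
For the remaining $z$, \eqref{bump} gives $|k_w(z)|\le C\om(z)\om(w)\rho(w)^{-2}$. By \eqref{local}, $(K'_p)$ holds with a constant depending only on $p$. As $p$ is arbitrary, Proposition \ref{pr:suf}(ii), duality and interpolation give the result.

In general, exhaust $\Omega$ by bounded convex domains, and let smooth convex functions on them decrease to $\phi$. The kernels converge pointwise, by the usual normal family argument, and Fatou's lemma preserves the bound for $P_\phi^+$.
\end{proof}

\end{document}
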